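# Nonlinear Plasma Waves and Jets from Relativistic Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the force-free waves launched by a conducting surface that flows across a magnetic field, without linearizing and at any speed below that of light. We show that the part of the field that is not an outgoing Alfvén wave is bounded by the compression of magnetic flux on the conductor. An area-preserving flow therefore has exactly one outflow, the closed-form wave that Gralla and Zimmerman derived in linear theory. For compressible flows we bound the error of the closed form in the field, the drag and the energy radiated, the last two with optimal constants. These results hold even if the plasma forms current sheets, dissipates or loses magnetic dominance. We extend the basic bound and the uniqueness of the outflow to curved and moving surfaces, to gravitating or accelerated stars with a monopole field, and to the jets of a finite cylinder.

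## I. INTRODUCTION

In 1942 Alfvén showed that a conducting fluid carries transverse waves along a magnetic field [1]. Two years later Walén found that in an incompressible fluid these waves solve the full equations at any amplitude [2]. The force-free plasma around a neutron star is highly compressible, and its Alfvén waves couple nonlinearly to a second, fast mode [3]. Exact Alfvén waves nevertheless survive. They include the "light darts" on a uniform field [4] and the null-current winds on a monopole [5–9], and they have counterparts in relativistic magnetohydrodynamics [10].

Which waves a given surface motion actually launches is a separate question, and it underlies models of starquakes and magnetar bursts [11–13]. The closest earlier analysis is by Gralla and Zimmerman [14], who considered a conducting fluid moving in a plane orthogonal to a uniform field. In linear theory they showed that compression sources the fast mode, and that an incompressible flow launches a light dart. They observed that this field is an exact solution. However, their exclusion of fast waves was linear, and they pointed to Lorentz contraction as an obstacle to extending it.

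General theory does not settle the matter. Hyperbolicity results [15,16] concern smooth, magnetically dominated fields, whereas strong waves can destroy magnetic dominance [17]. The stability studies of monopole solutions in Refs. [18,19] are linear and numerical, respectively. We know of no nonlinear result on the outflow from a general surface flow.

Here we treat the same problem with no restriction on amplitude. For any subluminal flow on $z=0$ that begins to disturb the field $B_0\hat z$ at $t=0$, we prove that at every later time $t_f$

$$
\int_{z>0}\Big[\,|\vec E+\hat z\times\vec B|^2+(B_z-B_0)^2\Big]d^3x\;\le\;\mathcal C\equiv\int_0^{t_f}\!dt\int_{z=0}(B_z-B_0)^2\,dx\,dy. \tag{1}
$$

The integrand on the left vanishes precisely for an outgoing Alfvén wave. The *compression* $\mathcal C$ is known in advance, since flux freezing gives $B_z$ on the conductor in terms of the flow alone. We also show that the energy $W$ leaving the conductor obeys

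$$
|W-W_0|\le\sqrt{W_0\,\mathcal C},\qquad W_0=\int_0^{t_f}\!dt\int_{z=0}B_z^2v^2\,dx\,dy, \tag{2}
$$

where $v$ is the flow speed. In addition, we find that 1) the outflow is pure-Alfvén if and only if the flow preserves area, and it is then unique; 2) for localized flows the closed form has an explicit error bound in the energy norm; 3) the invariant mass of all radiation and pairs produced is at most $\sqrt{W\mathcal C}$, which limits flare models based on fast-mode shocks [20]; 4) the constants in Eqs. (1) and (2) cannot be improved.

The proof uses the energy minus the $z$-momentum of the disturbance. This quantity is a relativistic analog of an Elsasser energy of incompressible magnetohydrodynamics [21,22]. Proving uniqueness by subtracting a background from a conserved density goes back to Dafermos and DiPerna [23], and outgoing null multipliers are familiar from the $r^p$ method [24]. The new ingredient is the flux at the conductor, which turns out to be the squared compression minus a positive term whenever $v<1$.

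The bounds apply to every solution. We construct the solution whenever $\mathcal C=0$, but we do not prove existence for general compressible flows. Closed field lines, split monopoles and isolated bodies in translation are not covered.

Section II sets up the equations and the conserved current, and Sec. III treats the conducting plane. Section IV extends the argument to curved surfaces and stars, and Sec. V to finite conductors. Units are Heaviside–Lorentz, the speed of light is one, and the signature is $(-,+,+,+)$. Boldface denotes two-dimensional transverse vectors, and $\boldsymbol\nabla=(\partial_x,\partial_y)$.

## II. NONLINEAR FORCE-FREE EQUATIONS

For any two-form $F$ let

$$
T^{\mu\nu}[F]=F^{\mu\alpha}F^\nu{}_\alpha-\tfrac14g^{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}. \tag{3}
$$

If $F$ is smooth and closed, then $\nabla_\mu T^{\mu\nu}=-F^{\nu\lambda}j_\lambda$ with $j^\lambda=\nabla_\mu F^{\lambda\mu}$. The force-free equations are thus the case $G^\nu=0$ of

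$$
dF=0,\qquad \nabla_\mu T^{\mu\nu}[F]=-G^\nu, \tag{4}
$$

supplemented by the degeneracy condition $\vec E\cdot\vec B=0$.

We work in a larger class. We call $F$ a *solution* if it is piecewise smooth and satisfies Eq. (4) in the sense of distributions, with $G^\nu$ **future-directed causal or zero**. Piecewise smooth means smooth up to the boundary in each of a locally finite set of regions, so $G^\nu$ may have parts concentrated on sheets. Physically, the plasma may absorb four-momentum and lose it to radiation or fast particles, but it has none of its own to supply. We require degeneracy only at the conductor, and we never assume $B^2>E^2$.

### A. Pure-Alfvén fields

Write $F=F_0+f$ with $F_0=B_0\,dx\wedge dy$ and $B_0>0$. The disturbance $f$ need not be small. We describe it by $E_z$ and

$$
\mathbf m=(E_y,-E_x),\qquad \mathbf b=(B_x,B_y),\qquad \beta=B_z-B_0, \tag{5}
$$

and we set $\mathbf a=\mathbf m+\mathbf b$. Faraday's law reads

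$$
\partial_t\beta+\boldsymbol\nabla\cdot\mathbf m=0,\qquad \partial_t\mathbf b=\partial_z\mathbf m+\hat z\times\boldsymbol\nabla E_z. \tag{6}
$$

Let $\ell=\partial_t+\partial_z$. Since $\vec E+\hat z\times\vec B=\hat z\times\mathbf a+E_z\hat z$, the quantities $\mathbf a$ and $E_z$ are the independent components of the contraction $F\cdot\ell$.

We call the field (outgoing) *pure-Alfvén* if $\mathbf a$, $E_z$ and $\beta$ all vanish. Equation (6) then gives $\boldsymbol\nabla\cdot\mathbf m=0$ and $(\partial_t+\partial_z)\mathbf m=0$, so that

$$
\vec E=B_0\,\hat z\times\mathbf w,\qquad \vec B=B_0(\hat z-\mathbf w),\qquad \mathbf w=\mathbf w(t-z,x,y),\qquad \boldsymbol\nabla\cdot\mathbf w=0. \tag{7}
$$

This is the light dart [4]. Conversely, the field (7) is closed and degenerate, has $B^2-E^2=B_0^2$, and has

$$
T^{\mu\nu}[F]=T^{\mu\nu}[F_0]+B_0^2\left(\ell^\mu w^\nu+w^\mu\ell^\nu+w^2\ell^\mu\ell^\nu\right). \tag{8}
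$$

Each term is separately conserved. Hence (7) is a solution with $G^\nu=0$, even if $\mathbf w$ has tangential discontinuities.

### B. A positive current

Expand $T[F]=T[F_0]+L[f]+T[f]$, where $L$ is linear in $f$. Because $F_0$ is a vacuum field and $df=0$, the formula below Eq. (3) gives

$$\nabla_\mu L^{\mu\nu}=-F_0^{\nu\lambda}j_\lambda .$$

This identity is linear in $f$ with smooth coefficients, so it also holds for distributions.

Now let $X$ be any vector field with $F_0\cdot X=0$. Then $X_\nu\nabla_\mu L^{\mu\nu}=0$, and Eq. (4) yields

$$
\nabla_\mu J_X^\mu=G\cdot X-T^{\mu\nu}[f]\,\nabla_\mu X_\nu,\qquad J_X^\mu\equiv-T^{\mu\nu}[f]X_\nu. \tag{9}
$$

The derivation applies to any smooth vacuum background in any spacetime. If $X$ is future causal, then $G\cdot X\le0$, and $J_X$ is future causal or zero by the dominant energy condition.

For $X=\ell$ we write simply $J$. It satisfies $\nabla_\mu J^\mu=-(G^t-G^z)\le0$, and its relevant components are

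$$
J^t=\tfrac12\left(\beta^2+E_z^2+a^2\right),\qquad J^z=\tfrac12\left(\beta^2+E_z^2-a^2\right). \tag{10}
$$

The density $J^t$ therefore measures exactly the departure from a pure-Alfvén field.

## III. CONDUCTING SOURCES

Let a perfectly conducting fluid fill the plane $z=0$ and move with velocity $\mathbf v(t,x,y)$, where $v<1$. For $t\le0$ the fluid is at rest and $F=F_0$. We allow slip lines: the fluid may consist of several material patches that tile the plane, each moving smoothly. We study the side $z>0$.

The boundary condition is that the tangential electric field vanish in the rest frame of the fluid [8,14],

$$
\mathbf m=B_z\mathbf v\qquad(z=0). \tag{11}
$$

The first of Eqs. (6) becomes the continuity equation $\partial_tB_z+\boldsymbol\nabla\cdot(B_z\mathbf v)=0$. On each patch its solution is

$$
B_z=B_0/\mathcal A, \tag{12}
$$

where $\mathcal A>0$ is the factor by which the area of a fluid element has grown since $t=0$. Thus $\beta$ on the conductor depends only on the flow. Writing $\|\cdot\|$ for the $L^2$ norm on $z=0$, $0<t<t_f$, we have

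$$\mathcal C=\|\beta\|^2=B_0^2\,\|\mathcal A^{-1}-1\|^2 .$$

By Eq. (11) the transverse electric field is $B_z\,\hat z\times\mathbf v$. Since $B_z\ne0$, degeneracy fixes the normal component,

$$
E_z=-(\hat z\times\mathbf v)\cdot\mathbf b=-(\hat z\times\mathbf v)\cdot\mathbf a. \tag{13}
$$

The second equality holds because $\mathbf m$ is parallel to $\mathbf v$. Split $\mathbf a$ into parts $\mathbf a_\parallel$ and $\mathbf a_\perp$ along and across $\mathbf v$ (arbitrarily where $\mathbf v=0$). Then $E_z^2=v^2a_\perp^2$, and the flux entering the plasma is

$$
J^z=\tfrac12\left(\beta^2-q\right),\qquad q\equiv a_\parallel^2+(1-v^2)\,a_\perp^2\ge0. \tag{14}
$$

We can integrate the conservation law without assuming any falloff. Take a cutoff $\psi=\psi_0(|\vec x-\vec x_0|+t-R)$, where $\psi_0$ decreases smoothly from $1$ to $0$ over a finite interval. Because $J$ is future causal, $J^\mu\partial_\mu\psi\le0$. Integrating $\partial_\mu(\psi J^\mu)$ over $z>0$, $0<t<t_f$ gives

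$$
2\int_{t=t_f}\!\psi J^t\,d^3x+2\int\psi\,(G^t-G^z)\,d^4x+\int_{z=0}\psi\,q\;\le\;\int_{z=0}\psi\,\beta^2. \tag{15}
$$

All integrands are nonnegative, so we may send $R\to\infty$ by monotone convergence. This gives our main result,

$$
\boxed{\;\int_{t=t_f}\left(a^2+E_z^2+\beta^2\right)d^3x+2\int(G^t-G^z)\,d^4x+\int_{z=0}q\;dt\,dx\,dy\;\le\;\mathcal C.\;} \tag{16}
$$

The first term is the left side of Eq. (1).

We call a flow *localized* if it vanishes outside a bounded region. Taking $\vec x_0$ far away in Eq. (15) then shows that $J=0$ far from that region. There $\mathbf m$ is constant along the rays of $\ell$ and vanishes where they begin, so $f=0$. For a localized flow, $f$ thus has compact support up to time $t_f$. No cutoff is needed, and Eq. (16) is an equality.

### A. Incompressible flow

Suppose that $\boldsymbol\nabla\cdot\mathbf v=0$. Then $\mathcal A=1$ and $\mathcal C=0$, so Eq. (16) forces every solution to be pure-Alfvén at all times. It therefore has the form (7), and the initial and boundary conditions give $\mathbf w=\mathbf v$:

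$$
\vec E=B_0\,\hat z\times\mathbf v(t-z,x,y),\qquad \vec B=B_0\left[\hat z-\mathbf v(t-z,x,y)\right]. \tag{17}
$$

By Eq. (8) this field is indeed a solution. Conversely, a pure-Alfvén outflow has $\beta=0$, and hence $\mathcal A=1$. We have proved the following.

*A subluminal flow launches a pure-Alfvén outflow if and only if it preserves area. In that case Eq. (17) is the only solution, it exists for all time, and it dissipates nothing.*

The linear result of Ref. [14] thus holds unchanged at any Lorentz factor. This is compatible with the objection raised there, which concerns a material that preserves its *proper* area. Such a material has $\mathcal A=1/\gamma$ with $\gamma=(1-v^2)^{-1/2}$, so it is compressible in the present sense. Equation (16) applies to it with

$$\mathcal C=B_0^2\,\|\gamma-1\|^2 .$$

This bounds the effect of Lorentz contraction at all speeds. For slow flows the bound is of fourth order in $v$, while the Alfvén energy is of second order.

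### B. Drag and power radiated

We now return to a general flow. The tangential force per unit area on the conductor is the Maxwell stress $\boldsymbol\sigma=B_z\mathbf b+E_zB_z\,\hat z\times\mathbf v$. Using Eqs. (11) and (13),

$$
\boldsymbol\sigma=-B_z^2\mathbf v+B_z\left[\mathbf a_\parallel+(1-v^2)\,\mathbf a_\perp\right]. \tag{18}
$$

The square of the bracket is at most $q$, so Eq. (16) gives

$$
\left\|\,\boldsymbol\sigma/B_z+B_z\mathbf v\,\right\|^2\le\mathcal C. \tag{19}
$$

Up to this error, the whole magnetosphere acts on the conductor as a local friction $-B_z^2\mathbf v$.

The Poynting flux leaving the conductor is $-\mathbf m\cdot\mathbf b=-\boldsymbol\sigma\cdot\mathbf v$. Its integral $W$ therefore satisfies

$$
W-W_0=-\int_{z=0}B_z\mathbf v\cdot\left(\boldsymbol\sigma/B_z+B_z\mathbf v\right)dt\,dx\,dy, \tag{20}
$$

and the Cauchy–Schwarz inequality gives Eq. (2). The same bound holds if $W$ and $W_0$ are restricted to any part of the surface.

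We can also bound the dissipation. For a localized flow, let $\mathcal E$ be the energy of $f$ at time $t_f$, and let $P^\nu=\int G^\nu d^4x$ be the four-momentum given to the plasma. Equation (9) with $X=\partial_t$ gives

$$
\mathcal E+P^t=W. \tag{21}
$$

Hence $P^t+P^z\le2W$, while Eq. (16) gives $P^t-P^z\le\mathcal C/2$. It follows that

$$
-P^\nu P_\nu\le(P^t-P^z)(P^t+P^z)\le W\mathcal C. \tag{22}
$$

The rest masses of the products cannot sum to more than their total invariant mass. Whatever the microphysics, at most $\sqrt{W\mathcal C}/2m_e$ electron–positron pairs can be made from this four-momentum.

### C. Compressible flow

Equation (16) controls every part of the field except the outgoing Alfvén amplitude. We now control that too, for any localized flow.

Let $\mathbf g(t,x,y)$ be a smooth transverse field of compact support that vanishes for $t\le0$. Inside volume integrals we evaluate it at the retarded time $t-z$. The squared distance at time $t_f$ between the solution and an outgoing wave with profile $\mathbf g$ is

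$$
\begin{aligned}
\mathcal D[\mathbf g]&\equiv\tfrac12\int\left(|\mathbf m-\mathbf g|^2+|\mathbf b+\mathbf g|^2+E_z^2+\beta^2\right)d^3x\\
&=\mathcal E+\|\mathbf g\|^2+\int(2\mathbf b-\mathbf a)\cdot\mathbf g\,d^3x.
\end{aligned} \tag{23}
$$

Let $\omega_g=\partial_xg_y-\partial_yg_x$. Using Eq. (6) and $\partial_z\mathbf g=-\partial_t\mathbf g$, and integrating by parts, we find

$$
\frac{d}{dt}\int\mathbf b\cdot\mathbf g\,d^3x=-\int_{z=0}\mathbf m\cdot\mathbf g\,dx\,dy+\int\left(\mathbf a\cdot\partial_t\mathbf g-E_z\,\omega_g\right)d^3x. \tag{24}
$$

Define $\|\mathbf g\|_1^2=\|\partial_t\mathbf g\|^2+\|\omega_g\|^2$. By Eq. (16), the last integral is at most $\sqrt{\mathcal C}\,\|\mathbf g\|_1$ at each time, and $|\int\mathbf a\cdot\mathbf g\,d^3x|\le\sqrt{\mathcal C}\,\|\mathbf g\|$. Equations (2) and (21) give $\mathcal E\le\|\mathbf m\|^2+\sqrt{\mathcal C}\,\|\mathbf m\|$. Integrating Eq. (24) in time and inserting these bounds in Eq. (23), we obtain

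$$
\mathcal D[\mathbf g]\le\|B_z\mathbf v-\mathbf g\|^2+\sqrt{\mathcal C}\,\Big(\|B_z\mathbf v\|+\|\mathbf g\|+2t_f\|\mathbf g\|_1\Big). \tag{25}
$$

For a smooth flow we may choose $\mathbf g=B_z\mathbf v$ up to time $t_f$. The closed form (17), with $B_0\mathbf v$ replaced by the surface value of $B_z\mathbf v$, then has error

$$
\mathcal D\le2\sqrt{\mathcal C}\,\Big(\|B_z\mathbf v\|+t_f\|B_z\mathbf v\|_1\Big). \tag{26}
$$

The right side depends only on the flow, and it has no exponential factor of the kind usual in nonlinear stability estimates.

Equation (25) also covers slip lines. Consider a sequence of localized flows with $\mathcal C\to0$ and $\|\mathbf v-\mathbf v_0\|\to0$, where $\mathbf v_0$ is incompressible and possibly discontinuous. Then $\|B_z\mathbf v-B_0\mathbf v_0\|\to0$. For each fixed $\mathbf g$, Eq. (25) and the triangle inequality give

$$\limsup\sqrt{\mathcal D[B_0\mathbf v_0]}\le2\|B_0\mathbf v_0-\mathbf g\| .$$

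The right side can be made arbitrarily small, so the outflows converge in energy to the light dart of $\mathbf v_0$. In this sense the current sheets of a light dart are stable against small changes of the source.

### D. Radial flow

To show that the constants are optimal we use a family of exact compressible solutions. Let $\Phi$ be an axisymmetric solution of $\Box\Phi=0$ in $z>0$. We take it to vanish for $t\le0$ and to have smooth boundary values $\Phi_0$ with compact support in $0<t<t_f$. Set

$$
\mathbf m=-\partial_t\boldsymbol\nabla\Phi,\qquad \mathbf b=-\partial_z\boldsymbol\nabla\Phi,\qquad \beta=\boldsymbol\nabla^2\Phi,\qquad E_z=0. \tag{27}
$$

This field solves the vacuum Maxwell equations. It is degenerate because $\mathbf m$ and $\mathbf b$ are both radial, so it is exactly force-free. We scale $\Phi$ so that $|\vec E|+|\vec B-B_0\hat z|<B_0$ up to time $t_f$. The field is then magnetically dominated, and it is launched by the localized subluminal flow $\mathbf v=\mathbf m/B_z$.

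Fourier transform in $(t,x,y)$, and let $\eta=k/|\omega|$ be the ratio of transverse wavenumber to frequency. The retarded solution has $\hat{\mathbf b}=-\sqrt{1-\eta^2}\,\hat{\mathbf m}$ on $z=0$, with the root imaginary for $\eta>1$. Parseval's theorem gives

$$
\begin{aligned}
W_0&=\int|\hat{\mathbf m}|^2, &\qquad W&=\int\mathrm{Re}\sqrt{1-\eta^2}\;|\hat{\mathbf m}|^2,\\
\mathcal C&=\int\eta^2|\hat{\mathbf m}|^2, &\qquad \|\mathbf a\|^2&\le\int\big|1-\sqrt{1-\eta^2}\big|^2|\hat{\mathbf m}|^2.
\end{aligned} \tag{28}
$$

These integrals are invariant under time translation and continuous in the Sobolev $H^2$ norm of $\Phi_0$. Smooth compactly supported data are dense in that norm. By taking $t_f$ large enough, we can therefore approximate a spectrum concentrated at any $\eta>0$.

As $\eta\to0$ we have $\|\mathbf a\|^2/\mathcal C\to0$. Here Eq. (16) is an equality with $G^\nu=0$ and $q=a^2$, so the ratio of the two sides of Eq. (1) tends to one. As $\eta\to1$ we have $W/W_0\to0$ and $\mathcal C/W_0\to1$. This saturates Eq. (2), and hence also Eq. (19).

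## IV. CURVED CONDUCTORS

The argument does not require a plane, a uniform field or flat spacetime. Let $F_0$ be a smooth, magnetically dominated vacuum field. Suppose that $F_0\cdot\ell=0$ for a future null vector field $\ell$ satisfying

$$
\nabla_{(\mu}\ell_{\nu)}=\lambda\,g_{\mu\nu}+\ell_{(\mu}\zeta_{\nu)} \tag{29}
$$

for some smooth $\lambda$ and $\zeta$. This is the condition that the rays of $\ell$ be geodesic and shear-free [25].

The surface of the conductor sweeps out a smooth timelike worldvolume $S$. Its four-velocity $u$ is smooth and tangent to $S$, and the unit normal $n$ points into the plasma. We make three assumptions:

1. There is a time function $t$ with spacelike level sets, $F=F_0$ for $t\le0$, and $f$ has compact support up to $t_f$.
2. The rays leave the conductor, so that $\ell\cdot n>0$.
3. Traced backward, each ray reaches $S$ or $t=0$, and each flow line reaches $t=0$.

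The boundary condition is $u\cdot F_S=0$, where $F_S$ is the pullback of $F$ to $S$. Since $dF_S=0$, it follows that $\mathcal L_uF_S=0$. As before, $F_S$ is fixed by the flow.

At each point of $S$ choose an orthonormal frame with $e_3=n$ and $e_0=\ell/(\ell\cdot n)-n$. Then $\ell=(\ell\cdot n)(e_0+e_3)$, and $u\propto e_0+\mathbf v$ with $\mathbf v$ in the plane of $e_1$ and $e_2$. The compression is now measured by

$$
\beta=(F_S-F_0)(e_1,e_2), \tag{30}
$$

the excess flux through the surface element orthogonal to the ray.

In this frame the algebra of Sec. III carries over. Because $F_0\cdot\ell=0$, the components $\mathbf a$ and $E_3$ are the same for $f$ as for $F$. The same condition gives $F_{0\,\mu\nu}F_0^{\mu\nu}=2F_0(e_1,e_2)^2$, so $F_S$ is nonzero initially and hence always. The components of $F_S$ are $B_3$ and $B_3\mathbf v$, so $B_3\ne0$ and Eq. (13) holds. Therefore

$$J\cdot n=\tfrac12(\ell\cdot n)(\beta^2-q).$$

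In the bulk, Eqs. (9) and (29) and the tracelessness of $T[f]$ give

$$
\nabla_\mu\left(e^{-\kappa t}J^\mu\right)=e^{-\kappa t}\left[G\cdot\ell+(\zeta-\kappa\nabla t)\cdot J\right]. \tag{31}
$$

Choose a constant $\kappa\ge0$ for which $\zeta-\kappa\nabla t$ is future causal or zero on the support of $f$. This is always possible, since $-\nabla t$ is future timelike. The right side is then nonpositive. If $Q\ge0$ is the flux of $J$ through $t=t_f$, integration gives

$$
2e^{-\kappa t_f}Q+\int_Se^{-\kappa t}(\ell\cdot n)\,q\;\le\;\int_Se^{-\kappa t}(\ell\cdot n)\,\beta^2. \tag{32}
$$

### A. Pure-Alfvén outflow

In covariant form, the pure-Alfvén condition $J=0$ reads $f\cdot\ell=0$ and $\ell\wedge f=0$. It requires $\beta=0$ on $S$. Conversely, if $\beta=0$ on $S$, then Eq. (32) gives $J=0$ everywhere. It follows that $\mathcal L_\ell f=d(\ell\cdot f)=0$. Thus $f$ is obtained by dragging its pullback on $S$ along the rays, and there is at most one solution.

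It remains to check that the dragged field is a solution. By construction it is closed and satisfies $f\cdot\ell=0$ and the boundary condition. The condition $\beta=0$ gives $\ell\wedge f=0$ on $S$. This persists along the rays because Eq. (29) implies $\mathcal L_\ell\ell_\mu\propto\ell_\mu$.

Next consider $\mathcal L_\ell(*f)$. Since $\mathcal L_\ell f=0$, only the change in the metric contributes. The $\lambda$ term drops out by conformal invariance. The $\zeta$ term contributes a multiple of the dual of

$$(\zeta\cdot\ell)f-\ell\wedge(\zeta\cdot f)=\zeta\cdot(\ell\wedge f)=0 .$$

Hence $\mathcal L_\ell(*f)=0$. The condition $\ell\wedge f=0$ also means $\ell\cdot*f=0$, so Cartan's formula gives $\ell\cdot d{*f}=0$. The current is therefore parallel to $\ell$. As $F\cdot\ell=0$, the field is degenerate and force-free.

We conclude that *the outflow is pure-Alfvén if and only if the compression (30) vanishes, and it then exists and is unique.*

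### B. Tilted and moving surfaces

For the uniform field we have $\zeta=0$ and may take $\kappa=0$. Let the surface be $z=h(t,x,y)$ with $\partial_th<1$, and let its material have velocity $(\mathbf V,V_z)$, so that $V_z=\partial_th+\mathbf V\cdot\boldsymbol\nabla h$. If $\mathcal A$ is the area factor of the flow projected on the $xy$ plane, then

$$F_S=\frac{B_0}{\mathcal A}\,(dx-V_x\,dt)\wedge(dy-V_y\,dt).$$

The vectors $e_1$ and $e_2$ are tangent to the cuts of $S$ at constant $t-z$. On these cuts the area element is $dx\wedge dy$, and $(1-\partial_th)\,dt=\boldsymbol\nabla h\cdot d\mathbf x$. Substituting gives

$$
\beta=B_0\left[\frac{1-V_z}{\mathcal A\,(1-\partial_th)}-1\right]. \tag{33}
$$

The exact criterion for pure-Alfvén emission is thus $\mathcal A(1-\partial_th)=1-V_z$, which says that the flow preserves area *at fixed retarded time*. In the coordinates $(t-z,x,y)$ on $S$ the flow has velocity $\mathbf V/(1-V_z)$. The outflow is therefore Eq. (7) with $\mathbf w=\mathbf V/(1-V_z)$, evaluated where the ray leaves the surface.

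For example, an ordinary incompressible flow in a fixed tilted plane has $\beta=-B_0V_z$. Its outflow is pure-Alfvén only if it is orthogonal to the field. This is the nonlinear counterpart of the coupling to fast waves described in Ref. [12].

### C. Stars

Consider a star of mass $M$ and radius $R>2M$ with a monopole field of surface strength $B_0$. The exterior metric is $N^2(-dt^2+dr_*^2)+r^2d\Omega^2$, where $N^2=1-2M/r$ and $dr=N^2dr_*$. For $\ell=\partial_t+\partial_{r_*}$, computing $\frac12\mathcal L_\ell g$ gives Eq. (29) with

$$
\lambda=\frac{N^2}{r},\qquad \zeta=\frac{r-3M}{r(r-2M)}\left(\partial_t-\partial_{r_*}\right). \tag{34}
$$

The adapted frame is that of static observers, and $\beta=B_0(\mathcal A^{-1}-1)$. Every smooth, subluminal, area-preserving flow on the sphere therefore has a unique outflow. It is the null-current solution $F=F_0+d\chi\wedge d(t-r_*)$ of Refs. [7,8], with $\chi$ proportional to the retarded stream function of the flow.

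If $R\ge3M$, then $\zeta$ is future causal or zero and we may set $\kappa=0$. The drag and energy bounds (19) and (2) then hold for all flows, with $dt\,dx\,dy$ replaced by $N^2R^2\,dt\,d\Omega$ and with $W$ the Killing energy.

Now consider a star in flat spacetime that surrounds an arbitrary timelike worldline $Z(\tau)$ with four-velocity $U$. Let $\tau$ be the retarded time of the field point $x$, and set $\ell=x-Z(\tau)$ and $r=-U\cdot\ell$. We take $F_0$ to be the magnetic Liénard–Wiechert field, which obeys $F_0\cdot\ell=0$. Differentiating $\ell^2=0$ gives $\nabla_\mu\tau=-\ell_\mu/r$, and hence

$$
\nabla_\mu\ell_\nu=g_{\mu\nu}+\ell_\mu U_\nu/r. \tag{35}
$$

Here $\zeta=U/r$ is future timelike, so Eq. (32) holds with $\kappa=0$ for any acceleration. When $\beta=0$, the unique outflow has its current along the light cones of the worldline. Such fields were proposed as the outer magnetosphere of an accelerated pulsar by Brennan and Gralla [9].

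## V. JETS FROM FINITE CONDUCTORS

To fix the jet of a finite conductor, Ref. [14] assumed that no bulk current flows outside it. For a conductor of fixed outline and nonzero thickness we can derive this property from the nonlinear equations.

Take a cylinder $D\times[-H,H]$ aligned with the uniform field, where $D$ is any bounded region with smooth boundary. The end faces carry independent subluminal flows $\mathbf v_\pm$, and the wall may carry any smooth tangential flow. No material crosses the rims, and $F=F_0$ for $t\le0$. Plasma fills the whole exterior.

We use Eq. (9) with $X=\partial_t+s(z)\,\partial_z$, where $s=z/H$ for $|z|\le H$ and $s=\pm1$ for $\pm z>H$. Then

$$
J_X^t=\tfrac12\left(m^2+b^2+2s\,\mathbf m\cdot\mathbf b+E_z^2+\beta^2\right), \tag{36}
$$

and

$$
\nabla_\mu J_X^\mu\le\tfrac12s'\left(E_z^2+\beta^2-m^2-b^2\right)\le J_X^t/H. \tag{37}
$$

On the wall the pullback of $F_0$ vanishes, so by flux freezing that of $f$ does too. Since $X$ is tangent to the wall, $X\cdot f$ is proportional to the normal $n$. The flux $-(X\cdot f)\cdot(n\cdot f)$ then vanishes by antisymmetry. On the faces the flux is given by Eq. (14) and its mirror image. Integrating the divergence of $e^{-t/H}J_X$ with the cutoff of Sec. III gives

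$$
2\int_{t=t_f}J_X^t\,d^3x\le e^{t_f/H}\left(\mathcal C_++\mathcal C_-\right), \tag{38}
$$

where $\mathcal C_\pm$ are the compressions of the two faces.

If both flows are incompressible, then $J_X=0$. For $|z|<H$ the density (36) is positive definite, so $f=0$ there. For $z>H$ the field is a light dart. Its value of $\mathbf m$ on $z=H$ is $B_0\mathbf v_+$ inside $D$, and it is zero outside $D$ by continuity of the tangential electric field. The region $z<-H$ is treated by reflection. Because the flows are tangent to the rims, their extensions by zero are divergence-free, so this field is a solution.

The unique outflow thus consists of two jets of cross section $D$, surrounded by undisturbed field. The power leaving the conductor is exactly

$$
P=B_0^2\int_D\left(v_+^2+v_-^2\right)dx\,dy. \tag{39}
$$

A circular cylinder of radius $R$ spun up to angular velocity $\Omega(t)$ has $P=\pi B_0^2\Omega^2R^4$. The rotating-disk formula of Ref. [14] therefore holds without correction for every rim speed $|\Omega|R<1$ and every thickness $H>0$.

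The translating disks of Ref. [14] are different. Those fields draw energy from a current sheet in the plane outside the disk, which a passive plasma cannot supply. By Sec. III A they are the exact and unique outflows at any subluminal speed if that plane is filled with conducting fluid in potential flow around the disk. The nonlinear outflow of an isolated translating body remains open.

## REFERENCES

[1] H. Alfvén, Nature **150**, 405 (1942).

[2] C. Walén, Ark. Mat. Astron. Fys. **30A**, No. 15 (1944).

[3] C. Thompson and O. Blaes, Phys. Rev. D **57**, 3219 (1998).

[4] S. E. Gralla and T. Jacobson, "Nonaxisymmetric Poynting jets," arXiv:1503.03848. The name "light dart" is due to Bateman.

[5] F. C. Michel, Astrophys. J. **180**, L133 (1973).

[6] M. Lyutikov, Phys. Rev. D **83**, 124035 (2011).

[7] T. D. Brennan, S. E. Gralla and T. Jacobson, "Exact solutions to force-free electrodynamics in black hole backgrounds," arXiv:1305.6890.

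[8] S. E. Gralla and T. Jacobson, "Spacetime approach to force-free magnetospheres," arXiv:1401.6159.

[9] T. D. Brennan and S. E. Gralla, "On the magnetosphere of an accelerated pulsar," arXiv:1311.0752.

[10] A. Mallet and B. D. G. Chandran, "Exact nonlinear solutions for three-dimensional Alfvén-wave packets in relativistic magnetohydrodynamics," arXiv:2105.14126.

[11] O. Blaes, R. Blandford, P. Goldreich and P. Madau, Astrophys. J. **343**, 839 (1989).

[12] Y. Qu and A. Bransgrove, "Three-dimensional numerical simulations of magnetar crust quakes," arXiv:2508.12567.

[13] L. Burnaz *et al.*, "Crustal quakes spark magnetospheric blasts," arXiv:2508.18033.

[14] S. E. Gralla and P. Zimmerman, "Plasma waves and jets from moving conductors," arXiv:1603.09693.

[15] H. P. Pfeiffer and A. I. MacFadyen, "Hyperbolicity of force-free electrodynamics," arXiv:1307.7782.

[16] F. Carrasco and O. Reula, "Covariant hyperbolization of force-free electrodynamics," arXiv:1602.01853.

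[17] X. Li, J. Zrake and A. M. Beloborodov, "Dissipation of Alfvén waves in relativistic magnetospheres of magnetars," arXiv:1810.10493.

[18] H. Yang and F. Zhang, "Stability of force-free magnetospheres," arXiv:1406.4602.

[19] F. Zhang, S. T. McWilliams and H. P. Pfeiffer, "Stability of exact force-free electrodynamic solutions and scattering from spacetime curvature," arXiv:1501.05394.

[20] J. S. Heyl and L. Hernquist, Astrophys. J. **618**, 463 (2005).

[21] W. M. Elsasser, Phys. Rev. **79**, 183 (1950).

[22] J. M. TenBarge *et al.*, "Weak Alfvénic turbulence in relativistic plasmas. Part 1," arXiv:2105.01146.

[23] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); R. J. DiPerna, Indiana Univ. Math. J. **28**, 137 (1979).

[24] M. Dafermos and I. Rodnianski, "A new physical-space approach to decay for the wave equation with applications to black hole spacetimes," arXiv:0910.4957.

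[25] I. Robinson and A. Trautman, J. Math. Phys. **24**, 1425 (1983).
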